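\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\qd}{{[1]}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Growth Conditions in Inverse Spectral Theory]{Sharp Growth Conditions in Inverse Spectral Theory for Sturm--Liouville Operators with Distributional Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sturm--Liouville operators, inverse spectral theory, Toda maps.}
\subjclass[2020]{Primary 34A55, 34B24; Secondary 30D20, 34B20.}

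\begin{abstract}
Consider two singular Sturm--Liouville operators with distributional potentials which have the same spectral measure with respect to real entire solutions $\phi_{1,z}$ and $\phi_{2,z}$. We show that the mean of $|z|^{-1}\ln_+|\phi_{1,z}/\phi_{2,z}|$ over large circles always tends to a limit $\ell\in[0,\infty]$, and that the operators and solutions are related by a Liouville transform precisely when $\ell=0$. This replaces the bounded type hypothesis of Eckhardt, Gesztesy, Nichols, and Teschl by a one-sided growth condition. The condition is sharp, since every finite $\ell>0$ occurs for a pair of inequivalent Schr\"odinger operators. For solutions of exponential type, the spectral measure and one further real number determine the operator. We also remove the assumption of discrete spectrum at an endpoint, the data then being a pair of Weyl functions.
\end{abstract}

\maketitle

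%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The aim of this paper is to determine how much one has to know about the normalization of solutions in order to recover a singular Sturm--Liouville operator from its spectral measure. We consider self-adjoint realizations of
\begin{equation}\label{1.1}
 \tau f=\frac1r\Big(-\big(f^\qd\big)'+sf^\qd+qf\Big),\qquad f^\qd=p[f'+sf],
\end{equation}
on an arbitrary interval $(a,b)$, with $p^{-1}$, $q$, $r$, $s$ real-valued and locally integrable and $r>0$. The coefficient $p$ may change sign, and $s$ accounts for distributional potentials.

If the endpoint $a$ produces no essential spectrum, then there is a solution $\phi_z$ of $(\tau-z)u=0$ which is real entire in $z$ and lies in the operator domain near $a$. It gives rise to a scalar spectral measure $\mu$ (see \cite{EGNTa}, \cite{GZ06}, \cite{KST12}). However, $\phi_z$ can be multiplied by any zero-free real entire function, and this changes $\mu$. A uniqueness theorem therefore needs a hypothesis which compares the normalizations of the two solutions involved.

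For Schr\"odinger operators with a regular endpoint, uniqueness is due to Borg \cite{Bo52} and Marchenko \cite{Ma50}. Bennewitz \cite{Be03} showed that more general operators are determined up to a Liouville transform. For strongly singular endpoints, Eckhardt \cite{E14} treated Schr\"odinger operators, and Eckhardt, Gesztesy, Nichols, and Teschl \cite[Theorem 3.4]{EGNT} treated \eqref{1.1}. The latter theorem is our starting point. It produces a Liouville transform from $\mu_1=\mu_2$, provided that the quotient of the de Branges functions $\phi_{j,z}(x_j)+i\phi_{j,z}^\qd(x_j)$, $j=1,2$, is of bounded type in the upper half-plane. This hypothesis comes from de Branges' ordering theorem \cite[Theorem 35]{dB68}. A variant of the ordering theorem assumes instead that both de Branges functions have exponential type zero; see Kotani \cite{Ko76} and the appendix of \cite{E12}, and also \cite{ABB19} for related spaces. For a class of canonical systems with two singular endpoints we refer to Langer and Woracek \cite{LW}.

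A different criterion, for Schr\"odinger operators with discrete spectrum and solutions of finite order, was found by Eckhardt and Teschl \cite{ET13} and extended in \cite[Theorem 6.8]{EGNT}. It requires $\phi_{1,z}/\phi_{2,z}\to1$ along a family of rays whose number grows with the order. That some hypothesis is needed was shown in \cite{E14} by an example with a solution of infinite order.

All of these results rely on the existence of $\phi_z$. In general, the role of the normalization is played by a real entire matrix of determinant one which carries one pair of Weyl functions to another. Remling \cite{Re18}, \cite{Re19} calls such correspondences Toda maps. He recently proved that, apart from a trivial exception, polynomial Toda maps are given by transfer matrices of canonical systems or their inverses \cite{Re25}.

We now describe our results. After the preliminaries in Section \ref{s2}, we prove in Section \ref{s3} that every Toda map is either essentially a transfer matrix (or the inverse of one) or grows at least exponentially. Section \ref{s4} contains our principal result, Theorem \ref{t4.1}, an inverse uniqueness theorem without any assumption on the endpoints. In Section \ref{s5} we return to scalar spectral measures. If $\mu_1=\mu_2$, then the limit
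\begin{equation}\label{1.2}
 \ell=\lim_{R\to\infty}\frac1{\pi R}\int_0^\pi\ln_+\bigg|\frac{\phi_{1,R\E^{i\vartheta}}(x_1)}{\phi_{2,R\E^{i\vartheta}}(x_2)}\bigg|\,d\vartheta\in[0,\infty]
\end{equation}
exists, and it vanishes if and only if a Liouville transform relates the operators and the solutions. It thus suffices to bound the quotient from above along one sequence of circles, and bounded type becomes a consequence. This contains the bounded type and the type zero criteria. We also show that one ray suffices for solutions of any finite order and any spectral type. For solutions of exponential type, the non-uniqueness is described by a single real parameter. Section \ref{s6} shows that uniqueness can fail for every finite $\ell>0$, even for positive Schr\"odinger operators one of which has a regular left endpoint. Appendix \ref{sA} contains two lemmas from potential theory.

We do not use de Branges spaces, but we do use the main idea of de Branges' proof of the ordering theorem. This is to construct two entire functions which cannot be large simultaneously and to apply Carleman's method \cite{Ca33} to them. Carleman's method bounds only the product of their growth rates from below. The additional step, Lemma \ref{l3.5}, shows that neither function can grow much more slowly than the other. Comparing two operators by means of an entire combination of their solutions is a classical device; see \cite{Be01}.

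Finally, we fix some notation. We write $\C_+$ for the open upper half-plane and $D_R=\{z\in\C_+\,|\,|z|<R\}$. Double integrals are taken with respect to area. A ray is a half-line in $\C_+$ issuing from the origin, and a sector is a set $\epsilon\le\arg(z)\le\pi-\epsilon$ with $\epsilon>0$. For a zero-free analytic function $Q$ on $\C_+$, $\ln Q$ is any fixed analytic branch. Matrices carry the Hilbert--Schmidt norm. The letters $K$ and $k$ denote positive constants which may change from line to line.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sturm--Liouville Operators and Their Weyl Functions}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with some facts from function theory. A scalar or symmetric matrix-valued Herglotz function (real constants are allowed) has the form
\begin{equation}\label{2.1}
 H(z)=\re H(i)+\beta z+\int_\R\Big(\frac1{\lambda-z}-\frac\lambda{1+\lambda^2}\Big)d\Omega(\lambda),\quad z\in\C\backslash\R,
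\end{equation}
with $\beta=\lim_{y\to\infty}H(iy)/(iy)\ge0$ and $d\Omega\ge0$. It is of bounded type in $\C_+$, that is, its entries are quotients of bounded analytic functions. Moreover,
\begin{equation}\label{2.2}
 \|H(z)\|\le Kw(z),\qquad w(z)=\frac{1+|z|^2}{|\im z|}\ge\max(2,|z|).
\end{equation}
If $H\not\equiv0$ is scalar, the same bound holds for $1/H$. The means of $\ln w$ over the circle $|z|=R$ and over $D_R$ are $\OO(\ln R)$ as $R\to\infty$. If $F_1$, $F_2$ are analytic near a compact interval $I$ and real on $I$, then
\begin{equation}\label{2.3}
 F_1(z)H(z)F_2(z)-\int_I\frac{F_1(\lambda)\,d\Omega(\lambda)\,F_2(\lambda)}{\lambda-z}
\end{equation}
extends analytically across the interior of $I$, because the difference quotients of $F_1$ and $F_2$ are analytic. In particular, Stieltjes inversion of $F_1HF_2$ gives $F_1\,d\Omega\,F_2$ there.

By Krein's theorem \cite[Lecture 16]{Le96}, an entire function $F$ is of bounded type in both half-planes if and only if it belongs to the Cartwright class, which contains all functions of order less than one. Its exponential type is then $\limsup_{y\to\pm\infty}|y|^{-1}\ln_+|F(iy)|$. We will also use that a subharmonic function $u\ge0$ on $\C$ satisfies
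\begin{equation}\label{2.4}
 \max_{|z|\le R}u(z)\le\frac3{2\pi}\int_0^{2\pi}u(2R\E^{i\vartheta})\,d\vartheta.
\end{equation}

For the operator-theoretic facts below we refer to \cite{EGNTa} and \cite[Section 2]{EGNT}.

\begin{hypothesis}\label{h2.1}
The functions $p$, $q$, $r$, $s$ are real-valued and measurable on $(a,b)$, with $p\ne0$, $r>0$ a.e.\ and $p^{-1},q,r,s\in L^1_{\mathrm{loc}}((a,b);dx)$. The operator $S$ is a self-adjoint realization of \eqref{1.1} in $L^2((a,b);r(x)dx)$ with separated boundary conditions. The solutions $\theta_z$, $\phi_z$ of $(\tau-z)u=0$ are such that
\[
 Y_z(x)=\begin{pmatrix}\theta_z(x)&\phi_z(x)\\ \theta_z^\qd(x)&\phi_z^\qd(x)\end{pmatrix}
\]
is real entire in $z$ and has determinant one.
\end{hypothesis}

No condition is imposed on $\theta_z$, $\phi_z$ at the endpoints, so such solutions exist for every $S$. The differential equation reads
\begin{equation}\label{2.5}
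 Y_z'=\mathcal A_zY_z,\qquad \mathcal A_z=\begin{pmatrix}-s&p^{-1}\\ q-zr&s\end{pmatrix}.
\end{equation}
Gronwall's inequality, applied to $(|z|^{1/2}u,u^\qd)$ for a solution $u$ and $|z|\ge1$, gives
\begin{equation}\label{2.6}
 \|Y_z(x)Y_z(x')^{-1}\|\le K\E^{K\sqrt{|z|}},\quad z\in\C,
\end{equation}
for fixed $x,x'\in(a,b)$.

For $z\in\C_+$ there are nontrivial solutions $\psi_{-,z}$ and $\psi_{+,z}$, unique up to constant factors, which lie in the domain of $S$ near $a$ and near $b$, respectively. We write $\psi_{\pm,z}=(\theta_z,\phi_z)\,\xi_\pm(z)$ with column vectors $\xi_\pm(z)\in\C^2$. The ratios of the second to the first component of $\xi_-$ and of $\xi_+$ are the \emph{Weyl functions} $m_a$ and $m_b$, with values in $\C\cup\{\infty\}$. Set
\[
 J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad [u]=\frac i2\,u^*Ju=\im(\overline{u_1}u_2),\quad u\in\C^2.
\]
The Lagrange identity yields
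\begin{equation}\label{2.7}
\begin{split}
 [Y_z(x)\xi_-(z)]&=-\im(z)\int_a^x|\psi_{-,z}(x')|^2\,r(x')dx',\\
 [Y_z(x)\xi_+(z)]&=\im(z)\int_x^b|\psi_{+,z}(x')|^2\,r(x')dx'.
\end{split}
\end{equation}
In particular, $\psi_{\pm,z}$ have no zeros, and $m_\pm(z,x)=\pm\psi_{\pm,z}^\qd(x)/\psi_{\pm,z}(x)$ are Herglotz functions. The quotient $\psi_{-,z}(x)/\psi_{-,z}(x')$ is the first component of $Y_z(x)Y_z(x')^{-1}(1,-m_-(z,x'))^\top$. Hence it is of bounded type in $\C_+$. Using \eqref{2.2}, \eqref{2.6}, and the symmetry between $x$ and $x'$, one also finds
\begin{equation}\label{2.8}
 \bigg|\ln\Big|\frac{\psi_{-,z}(x)}{\psi_{-,z}(x')}\Big|\bigg|\le K\big(\sqrt{|z|}+\ln w(z)\big),\quad z\in\C_+.
\end{equation}

The setting of \cite{EGNT} is the special case $m_a\equiv\infty$, in which $\phi_z$ lies in the domain of $S$ near $a$. It can be arranged if and only if the realizations of $\tau$ on $(a,c)$, $c\in(a,b)$, have purely discrete spectrum. In this case $m_b$ is the singular Weyl--Titchmarsh--Kodaira function, and Stieltjes inversion of $m_b$ gives the \emph{spectral measure} $\mu$ of the pair $(S,\phi)$. At an eigenvalue $\lambda$ one has $\mu(\{\lambda\})=\|\phi_\lambda\|^{-2}$.

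%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Growth Dichotomy for Toda Maps}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section involves no differential equation. We assume the following throughout.

\begin{hypothesis}\label{h3.1}
For $j=1,2$, let $m_{j,\pm}$ be scalar Herglotz functions with $m_{j,+}+m_{j,-}\not\equiv0$, and set $v_{j,\pm}=(1,\pm m_{j,\pm})^\top$. Let $T$ be a real entire $2\times2$ matrix function with $\det T=1$ such that, for both signs and all $z\in\C_+$, $T(z)v_{2,\pm}(z)$ is a multiple of $v_{1,\pm}(z)$.
\end{hypothesis}

We define the zero-free analytic function $Q$ on $\C_+$ and its means by
\begin{equation}\label{3.1}
 Tv_{2,-}=Qv_{1,-},\qquad L_\pm(R)=\frac1\pi\int_0^\pi\ln_+\big|Q(R\E^{i\vartheta})^{\pm1}\big|\,d\vartheta.
\end{equation}

\begin{theorem}\label{t3.2}
Exactly one of the following alternatives holds.
\begin{enumerate}
\item[(a)] One of $L_\pm(R)$ is $\OO(\ln R)$, and there is a sign $\varepsilon\in\{1,-1\}$ such that
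\begin{equation}\label{3.2}
 \varepsilon\big([T(z)u]-[u]\big)\ge0,\quad z\in\C_+,\ u\in\C^2.
\end{equation}
\item[(b)] Both $L_+(R)/R$ and $L_-(R)/R$ tend to the same limit $\ell\in(0,\infty]$.
\end{enumerate}
In case {\rm(b)} one has in addition:
\begin{enumerate}
\item[(b1)] If $\ell<\infty$, then there is a $t\in\{\pi\ell,-\pi\ell\}$ such that $z^{-1}\ln Q(z)\to t$ as $z\to\infty$ in every sector.
\item[(b2)] If $\liminf_{R\to\infty}R^{-\gamma}L_+(R)<\infty$ for some $\gamma>0$, then there is no ray along which $\ln Q(z)=o(|z|)$.
\end{enumerate}
\end{theorem}

The proof requires three lemmas. We introduce the Herglotz functions
\[
 G_j=\frac{-1}{m_{j,+}+m_{j,-}},\qquad M_j=\frac{G_j}2\big(v_{j,+}v_{j,-}^\top+v_{j,-}v_{j,+}^\top\big).
\]
Here $M_j$ is the usual Weyl--Titchmarsh matrix. It is a Herglotz function since
\[
 \im M_j=|G_j|^2\big(\im(m_{j,+})\,v_{j,-}v_{j,-}^*+\im(m_{j,-})\,v_{j,+}v_{j,+}^*\big).
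\]
Let $\beta_j$ and $\Omega_j$ be its data in \eqref{2.1}. Direct computation gives
\begin{equation}\label{3.3}
 M_j\pm\tfrac12J=G_j\,v_{j,\mp}v_{j,\pm}^\top,\qquad \det(v_{j,+},v_{j,-})=1/G_j.
\end{equation}
From $\det T=1$ one obtains $Tv_{2,+}=G_1(G_2Q)^{-1}v_{1,+}$, and hence $M_1=TM_2T^\top$. The matrices $X_\pm=T(M_2\pm\frac12J)$ have rank one, with
\begin{equation}\label{3.4}
 X_+=G_2Q\,v_{1,-}v_{2,+}^\top,\qquad X_-=G_1Q^{-1}v_{1,+}v_{2,-}^\top.
\end{equation}
The function $Q$ cancels in the product of their norms:
\begin{equation}\label{3.5}
 \|X_+\|\,\|X_-\|=\|M_1+\tfrac12J\|\,\|M_2+\tfrac12J\|.
\end{equation}

By \eqref{2.3} one has $d\Omega_1=T\,d\Omega_2\,T^\top$ (cf.\ \cite[Chapter 7]{Re18}), so that
\begin{equation}\label{3.6}
 \begin{pmatrix}d\Omega_1&T\,d\Omega_2\\ d\Omega_2\,T^\top&d\Omega_2\end{pmatrix}
 =\begin{pmatrix}T\\ I\end{pmatrix}d\Omega_2\begin{pmatrix}T^\top&I\end{pmatrix}\ge0.
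\end{equation}
Thus the entries of $T\,d\Omega_2$ are dominated by the trace of $d\Omega_1+d\Omega_2$, however fast $T$ grows. We may therefore define
\[
 C(z)=\int_\R\Big(\frac1{\lambda-z}-\frac\lambda{1+\lambda^2}\Big)T(\lambda)\,d\Omega_2(\lambda),\qquad A_\pm=X_\pm-C.
\]
Each entry of $C$ is a difference of two Herglotz functions, and $C(iy)=o(y)$ as $y\to\infty$.

\begin{lemma}\label{l3.3}
The functions $A_\pm$ are real entire, and on $\C_+$ they satisfy
\begin{gather}
 \min(\|A_+\|,\|A_-\|)\le Kw,\label{3.7}\\
 \big|\ln_+\|A_\pm\|-\ln_+|Q^{\pm1}|\big|\le K\ln w.\label{3.8}
\end{gather}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{2.3}. Next, \eqref{3.5} and \eqref{2.2} give $\min(\|X_+\|,\|X_-\|)\le Kw$, while \eqref{3.4} and \eqref{2.2} give $\ln\|X_\pm\|=\pm\ln|Q|+\OO(\ln w)$. Since $\|C\|\le Kw$, both estimates follow.
\end{proof}

Set $N_\pm(R)=\max_{|z|\le R}\ln_+\|A_\pm(z)\|$. By \eqref{3.8} and \eqref{2.4},
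\begin{equation}\label{3.9}
 \tfrac13N_\pm(R/2)-K\ln R\le L_\pm(R)\le N_\pm(R)+K\ln R,\quad R\ge2.
\end{equation}

\begin{lemma}\label{l3.4}
If $A_+$ or $A_-$ is a polynomial, then alternative {\rm(a)} holds.
\end{lemma}

\begin{proof}
By \eqref{3.9}, only \eqref{3.2} has to be proved. Put $b_0=(\|\beta_1\|\,\|\beta_2\|)^{1/2}$. We claim that for a suitable sign $\varepsilon$,
\begin{equation}\label{3.10}
 A_\varepsilon(z)=B_0+B_1z,\qquad \|B_1\|\le b_0.
\end{equation}
Suppose that $A_-$ is a polynomial; the other case is symmetric. Then $\|X_-(iy)\|/y$ has a limit in $[0,\infty]$ as $y\to\infty$. If this limit is at most $b_0$, we take $\varepsilon=-1$. Otherwise, \eqref{3.5} shows that $\|X_+(iy)\|/y$, and hence $\|A_+(iy)\|/y$, has a limit which is at most $b_0$. Moreover, $Q=G_1/(A_-+C)_{11}$ is of bounded type, and therefore so are $X_+$ and $A_+$. By Krein's theorem, $A_+$ has exponential type zero. Since it is $\OO(|z|)$ on the imaginary axis, the Phragm\'en--Lindel\"of principle shows that it is a polynomial of degree at most one. Thus \eqref{3.10} holds with $\varepsilon=1$.

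Next we show that
\begin{equation}\label{3.11}
 \begin{pmatrix}\beta_1&B_1\\ B_1^\top&\beta_2\end{pmatrix}\ge0.
\end{equation}
This is clear if $B_1=0$. Otherwise $\beta_1,\beta_2\ne0$. By \eqref{3.3}, $\beta_j$ is a limit of rank-one matrices, so $\beta_j=\|\beta_j\|e_je_j^\top$ with a real unit vector $e_j$. The same identity shows that both lines $\C v_{j,\pm}(iy)$ converge to $\C e_j$. By \eqref{3.4}, the real matrix $B_1=\lim_{y\to\infty}X_\varepsilon(iy)/(iy)$ equals $\pm\|B_1\|e_1e_2^\top$. Now \eqref{3.11} follows from $\|B_1\|\le b_0$.

In view of \eqref{3.6}, \eqref{3.10}, and \eqref{3.11}, the $4\times4$ matrix function
\[
 \mathcal M=\begin{pmatrix}M_1&X_\varepsilon\\ X_\varepsilon^\top&M_2\end{pmatrix}
\]
has a representation \eqref{2.1} and hence is a Herglotz function. Fix $z\in\C_+$ and $u\in\C^2$. Using $M_1=TM_2T^\top$, $T^\top JT=J$, and $J^2=-I$, one computes
\[
 \mathcal M\zeta=\frac\varepsilon2\begin{pmatrix}Tu\\ u\end{pmatrix}
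 \quad\text{for}\quad \zeta=\begin{pmatrix}JTu\\ -Ju\end{pmatrix}.
\]
Consequently, $0\le\im(\zeta^*\mathcal M\zeta)=\varepsilon([Tu]-[u])$.
\end{proof}

\begin{lemma}\label{l3.5}
If neither $A_+$ nor $A_-$ is a polynomial, then for all large $R$,
\begin{equation}\label{3.12}
 N_+(R)N_-(R)\le K\min\big(N_+(3R),N_-(3R)\big)^2.
\end{equation}
\end{lemma}

\begin{proof}
By assumption, $\ln R=o(N_\pm(R))$. The functions $\ln_+\|A_\pm\|$ are subharmonic and symmetric with respect to $\R$. Averaging over disks of radius $R$ gives
\begin{equation}\label{3.13}
 N_\pm(R)\le\frac1{R^2}\iint_{D_{2R}}\ln_+\|A_\pm\|.
\end{equation}
We prove the bound by $N=N_+(3R)$. The other one follows upon exchanging the signs and replacing $Q$ by $1/Q$.

Write $C_{11}=H_1-H_2$ with Herglotz functions $H_1$, $H_2$, and set
\[
 F=\frac{(X_+)_{11}}{(H_1+i)(H_2+i)}=\frac{(A_+)_{11}+H_1-H_2}{(H_1+i)(H_2+i)}.
\]
By \eqref{3.4}, $F$ has no zeros in $\C_+$ and $\ln|F|=\ln|Q|+\OO(\ln w)$. Also, $|F|\le\|A_+\|+2$. Hence, for large $R$, the function $h=2N-\ln|F|$ is harmonic and positive on $D_{3R}$. By \eqref{3.8}, $\ln_+\|A_-\|\le h+K\ln w$ there. Thus \eqref{3.13} and Lemma \ref{lA.1} give $N_-(R)\le Kh(iR)+K\ln R$, and so $h(iR)\ge kN_-(R)$.

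The lower bound in Lemma \ref{lA.1} now shows that
\[
 \ln|F(z)|\le2N-kN_-(R)\frac{\im z}R,\quad z\in D_{2R}.
\]
Therefore $|F|\le1$, and hence $\ln_+\|A_+\|\le K\ln w$, on the part of $D_{2R}$ where $\im z\ge2RN/(kN_-(R))$. The remaining part of $D_{2R}$ has area at most $KR^2N/N_-(R)$, and $\ln_+\|A_+\|\le N$ on it. By \eqref{3.13},
\[
 N_+(R)\le K\ln R+K\frac{N^2}{N_-(R)}.
\]
Absorbing the logarithm in the left-hand side proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.2}]
The two alternatives exclude each other. By Lemma \ref{l3.4}, it suffices to prove (b), (b1), and (b2) when neither $A_+$ nor $A_-$ is a polynomial.

\emph{Step 1. The lower bound.} Fix a smooth convex function $\varphi$ on $\R$ with $\varphi(x)=0$ for $x\le0$ and $\varphi(x)=x-1$ for $x\ge2$, and put $\varphi(-\infty)=0$. The functions
\[
 u_\pm(z)=\varphi\bigg(\ln\Big\|\frac{A_\pm(z)-A_\pm(0)-A_\pm'(0)z}{K_0z^2}\Big\|\bigg)
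\]
are smooth, nonnegative, subharmonic, and symmetric with respect to $\R$. If $K_0$ is large, then \eqref{3.7} gives $u_+u_-=0$ for $|\im z|\ge1$. For $|z|\ge2$ one has $u_\pm=\ln_+\|A_\pm\|+\OO(\ln|z|)$. Thus $\max_{|z|\le R}u_\pm=(1+o(1))N_\pm(R)$, and
\begin{equation}\label{3.14}
 u_\pm(z)=\ln_+|Q(z)^{\pm1}|+\OO(\ln w(z)),\quad z\in\C_+,\ |z|\ge2.
\end{equation}
Lemma \ref{lA.2}\,(i) gives $N_+(R)N_-(R)\ge kR^2$. By Lemma \ref{l3.5},
\begin{equation}\label{3.15}
 N_\pm(R)\ge kR\quad\text{for all large }R.
\end{equation}

\emph{Step 2. Proof of {\rm(b)} and {\rm(b1)}.} If both $L_\pm(R)/R$ tend to infinity, there is nothing to prove. Otherwise, \eqref{3.9} and \eqref{3.12} show that $\liminf_{R\to\infty}R^{-2}N_+(R)N_-(R)<\infty$, so Lemma \ref{lA.2}\,(ii) applies. In particular, $u_\pm(z)=\OO(|z|)$, and $\re\ln Q(z)=\OO(|z|)$ in every sector. By the Borel--Carath\'eodory inequality, $(\ln Q)'(iy)$ is bounded for $y\ge1$, and hence $|\ln Q(iy)|\le Ky$ there.

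It follows that every sequence $R_n\to\infty$ has a subsequence along which $R_n^{-1}\ln Q(R_nz)$ converges locally uniformly on $\C_+$ to an analytic function $f$ with $|f(iy)|\le Ky$ for $y>0$. By \eqref{3.14}, $R_n^{-1}u_\pm(R_nz)$ then converges to $\max(\pm\re f,0)$, extended symmetrically to the lower half-plane. By Lemma \ref{lA.2}\,(ii), $\re f$ is homogeneous of degree one. Hence $zf'-f$ is constant, and since $f(iy)\to0$ as $y\to0$, we obtain $f(z)=cz$. The same lemma shows that $\re(c\E^{i\vartheta})$ has either sign on at most half of $(0,\pi)$, so $c$ is real. Finally, \eqref{A.1} gives $\pi^2c^4=\Psi_\infty>0$.

Thus only two values of $c$ are possible. The set of limit points of $(iy)^{-1}\ln Q(iy)$ as $y\to\infty$ is connected, so only one value $c=t\ne0$ occurs. This proves $z^{-1}\ln Q(z)\to t$ in every sector. By \eqref{3.14} and dominated convergence,
\[
 \frac{L_\pm(R)}R\to\frac1\pi\int_0^\pi\max(\pm t\cos\vartheta,0)\,d\vartheta=\frac{|t|}\pi.
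\]

\emph{Step 3. Proof of {\rm(b2)}.} Put $N=N_++N_-$. By \eqref{3.9} and \eqref{3.12}, $\liminf_{R\to\infty}R^{-2\gamma}N(R)<\infty$. Hence there are $R_n\to\infty$ with $N(3R_n)\le KN(R_n)$, since otherwise $N$ would outgrow every power of $R$. By \eqref{3.8}, the functions $\ln Q(R_nz)/N(R_n)$ have locally uniformly bounded real parts on $D_3$.

Suppose that $\ln Q(z)=o(|z|)$ along a ray. By \eqref{3.15}, these functions tend to zero on a segment, and by Vitali's theorem they do so on all of $D_3$. Consequently,
\[
 \frac{\ln_+\|A_+(R_nz)\|+\ln_+\|A_-(R_nz)\|}{N(R_n)}
\]
tends to zero boundedly and almost everywhere on $|z|=2$. But by \eqref{2.4} its mean over this circle is at least $1/3$, a contradiction.
\end{proof}

\begin{corollary}\label{c3.6}
Alternative {\rm(a)} holds if $Q$ is of bounded type in $\C_+$. It also holds if
\[
 \liminf_{R\to\infty}\frac1R\max_{|z|=R}\ln\|T(z)\|=0.
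\]
\end{corollary}

\begin{proof}
In the first case, $\ln|Q|=h_+-h_-$ with nonnegative harmonic functions $h_\pm$. After subtracting a common multiple of $\im z$, one of them, say $h_\varepsilon$, satisfies $h_\varepsilon(iR)=o(R)$. Lemma \ref{lA.1} gives $\iint_{D_{2R}}\ln_+|Q^\varepsilon|=o(R^3)$, which excludes (b). In the second case, (b) is excluded by $|Q|\le K\|T\|w$.
\end{proof}

\begin{remark}
If $T(0)=I$, then \eqref{3.2} says that $T$ or $T^{-1}$ is the transfer matrix of a canonical system \cite[Theorem 5.2]{Re18}. Corollary \ref{c3.6} thus extends \cite[Theorem 1.2]{Re25} from polynomials to all $T$ of minimal exponential type or of Cartwright class. The trivial exception in that theorem corresponds to the excluded case $m_{j,+}+m_{j,-}\equiv0$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inverse Uniqueness Results for Arbitrary Endpoints}\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

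We now consider two sets of data satisfying Hypothesis \ref{h2.1}, distinguished by a subscript $j=1,2$. A \emph{Liouville transform} is a map $Vf=\kappa\,f\circ\eta$ with the following properties. The function $\eta$ is an increasing, locally absolutely continuous bijection from $(a_1,b_1)$ onto $(a_2,b_2)$. The function $\kappa$ is real-valued, zero-free, and locally absolutely continuous. Finally, for some real-valued, locally absolutely continuous $\nu$, one has almost everywhere
\begin{equation}\label{4.1}
\begin{split}
 \eta'\,r_2\circ\eta&=\kappa^2r_1,\\
 p_2\circ\eta&=\eta'\kappa^2p_1,\\
 \eta'\,s_2\circ\eta&=s_1+\kappa^{-1}(\kappa'-\nu p_1^{-1}),\\
 \eta'\,q_2\circ\eta&=\kappa^2q_1+2\kappa\nu s_1-\nu^2p_1^{-1}+\kappa'\nu-\kappa\nu'.
\end{split}
\end{equation}
These are the relations in \cite[Theorem 3.4]{EGNT}. The first one makes $V$ unitary from $L^2((a_2,b_2);r_2(x)dx)$ onto $L^2((a_1,b_1);r_1(x)dx)$.

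If the Weyl functions of the two problems agree, we use the same vectors $\xi_\pm(z)$ for both. For $x_j\in(a_j,b_j)$ we then set
\begin{equation}\label{4.2}
 Q(z)=\frac{\psi_{1,-,z}(x_1)}{\psi_{2,-,z}(x_2)},\qquad L(R)=\frac1\pi\int_0^\pi\ln_+|Q(R\E^{i\vartheta})|\,d\vartheta.
\end{equation}
The quotient does not depend on how $\xi_-(z)$ is scaled.

\begin{theorem}\label{t4.1}
Suppose that $m_{a,1}=m_{a,2}$ and $m_{b,1}=m_{b,2}$. Then the limit $\ell=\lim_{R\to\infty}L(R)/R$ exists in $[0,\infty]$. It is independent of $x_1$, $x_2$ and is unchanged if the two problems are interchanged. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $\liminf_{R\to\infty}L(R)/R=0$.
\item[(ii)] $\liminf_{R\to\infty}R^{-\gamma}L(R)<\infty$ for some $\gamma>0$, and $\ln Q(z)=o(|z|)$ along one ray.
\item[(iii)] $Q$ is of bounded type in $\C_+$.
\item[(iv)] There is a Liouville transform $V$ such that
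\[
 S_1=VS_2V^{-1},\qquad \theta_{1,z}=V\theta_{2,z},\qquad \phi_{1,z}=V\phi_{2,z},\quad z\in\C.
\]
\end{enumerate}
If $\ell<\infty$, then $t=\lim_{y\to\infty}(iy)^{-1}\ln Q(iy)$ exists, is real, and satisfies $|t|=\pi\ell$.
\end{theorem}

\begin{proof}
The matrix $T(z)=Y_{1,z}(x_1)Y_{2,z}(x_2)^{-1}$ and the functions $m_{j,\pm}(\,\cdot\,,x_j)$ satisfy Hypothesis \ref{h3.1}. The functions $Q$ in \eqref{3.1} and \eqref{4.2} coincide, and $L=L_+$. By \eqref{2.8}, moving $x_1$ and $x_2$ changes $L_\pm(R)$ by $\OO(\sqrt R)$. Hence the same alternative of Theorem \ref{t3.2} holds for all pairs $(x_1,x_2)$, in case (b) with the same $\ell$.

If (iv) holds, then $Q(z)=\kappa(x_1)\psi_{2,-,z}(\eta(x_1))/\psi_{2,-,z}(x_2)$. This function is of bounded type, and \eqref{2.8} gives $L_\pm(R)=\OO(\sqrt R)$. By the Borel--Carath\'eodory inequality it also gives $\ln Q(z)=\OO(\sqrt{|z|})$ along rays. Thus (i)--(iii) hold and $\ell=t=0$. In case (b), on the other hand, (i)--(iii) all fail by Theorem \ref{t3.2} and Corollary \ref{c3.6}, and the claims about $\ell$ and $t$ are part of Theorem \ref{t3.2}. It remains to prove (iv) when (a) holds for all $(x_1,x_2)$.

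Let $\Gamma_j(x_j)$ denote the function $(z,\xi)\mapsto[Y_{j,z}(x_j)\xi]$ on $\C_+\times\C^2$. By \eqref{3.2}, either $\Gamma_1(x_1)\le\Gamma_2(x_2)$ everywhere or $\Gamma_1(x_1)\ge\Gamma_2(x_2)$ everywhere. For fixed $x_1$, these conditions define two closed subsets of $(a_2,b_2)$ which cover this interval. Evaluating at $(i,\xi_+(i))$ and using \eqref{2.7}, one sees that the first condition fails for $x_2$ near $b_2$. Evaluating at $(i,\xi_-(i))$, one sees that the second fails near $a_2$. Both sets are therefore nonempty, and by connectedness there is a point $\eta(x_1)$ with
\begin{equation}\label{4.3}
 \Gamma_1(x_1)=\Gamma_2(\eta(x_1)).
\end{equation}
In particular, $\eta=F_2^{-1}\circ F_1$, where $F_j(x)=\int_{a_j}^x|\psi_{j,-,i}(x')|^2r_j(x')dx'$. Interchanging the two problems shows that $\eta$ is onto. The functions $F_j$ are locally absolutely continuous with $F_j'>0$ a.e., so their inverses are locally absolutely continuous too. Hence $\eta$ and $\eta^{-1}$ are increasing and locally absolutely continuous.

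By \eqref{4.3}, the matrix $\Lambda=Y_{1,z}(x_1)Y_{2,z}(\eta(x_1))^{-1}$ satisfies $\Lambda^*J\Lambda=J$ for $z\in\C_+$. Since $\det\Lambda=1$, also $\Lambda^\top J\Lambda=J$. Thus $\Lambda$ is real for all $z\in\C_+$ and hence independent of $z$. It is locally absolutely continuous in $x_1$. Differentiating $Y_{1,z}=\Lambda\,Y_{2,z}\circ\eta$ and using \eqref{2.5} yields
\begin{equation}\label{4.4}
 \mathcal A_{1,z}\Lambda=\Lambda'+\eta'\Lambda\,\mathcal A_{2,z}\circ\eta\quad\text{a.e.}
\end{equation}
The coefficient of $z$ in the lower right entry gives $r_1\Lambda_{12}=0$. Therefore
\[
 \Lambda=\begin{pmatrix}\kappa&0\\ \nu&\kappa^{-1}\end{pmatrix},
\]
and \eqref{4.4}, written as $\eta'\mathcal A_{2,z}\circ\eta=\Lambda^{-1}\mathcal A_{1,z}\Lambda-\Lambda^{-1}\Lambda'$, is precisely \eqref{4.1}.

The resulting Liouville transform $V$ maps $\theta_{2,z}$, $\phi_{2,z}$ to $\theta_{1,z}$, $\phi_{1,z}$. Hence it maps $\psi_{2,\pm,z}$ to $\psi_{1,\pm,z}$ and preserves their Wronskian. The Green's function of $S_j$ is the product of these two solutions divided by their Wronskian, so $(S_1-z)^{-1}=V(S_2-z)^{-1}V^{-1}$.
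\end{proof}

\begin{remark}
Theorem \ref{t4.1} allows essential spectrum from both endpoints and spectral multiplicity two. Its hypothesis says that the Weyl--Titchmarsh matrices at $x_1$ and $x_2$ satisfy $M_1=TM_2T^\top$ for a real entire matrix $T$ of determinant one. The choice $T=I$ gives the classical uniqueness theorem for the Weyl--Titchmarsh matrix.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inverse Uniqueness Results for Scalar Spectral Measures}\label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\phi_{j,z}$ lies in the domain of $S_j$ near $a_j$, and $\mu_j$ is the associated spectral measure. We call the pairs $(S_1,\phi_1)$ and $(S_2,\phi_2)$ \emph{equivalent} if $S_1=VS_2V^{-1}$ and $\phi_{1,z}=V\phi_{2,z}$, $z\in\C$, for some Liouville transform $V$.

\begin{theorem}\label{t5.1}
Suppose that $\mu_1=\mu_2$, and let $Q(z)=\phi_{1,z}(x_1)/\phi_{2,z}(x_2)$. Then all conclusions of Theorem \ref{t4.1} hold, with {\rm(iv)} replaced by the equivalence of $(S_1,\phi_1)$ and $(S_2,\phi_2)$. In particular, the limit \eqref{1.2} exists, and the two pairs are equivalent if and only if
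\[
 \liminf_{R\to\infty}\frac1R\int_0^\pi\ln_+\bigg|\frac{\phi_{1,R\E^{i\vartheta}}(x_1)}{\phi_{2,R\E^{i\vartheta}}(x_2)}\bigg|\,d\vartheta=0.
\]
\end{theorem}

\begin{proof}
We first recall why $g=m_{b,1}-m_{b,2}$ is real entire (cf.\ \cite{KST12}). Omit the index $j$. Given $\lambda_0\in\R$, choose $x$ with $\phi_{\lambda_0}(x)\ne0$. Then
\[
 m_b(z)=-\frac{\theta_z(x)}{\phi_z(x)}+\frac1{\phi_z(x)^2}\cdot\frac{-1}{m_+(z,x)+m_-(z,x)}.
\]
By \eqref{2.3}, $m_b(z)-\int_I(\lambda-z)^{-1}d\mu(\lambda)$ is analytic near $\lambda_0$ for a small interval $I$ around $\lambda_0$. Since $\mu_1=\mu_2$, the claim follows.

Replacing $\theta_{1,z}$ by $\theta_{1,z}+g(z)\phi_{1,z}$, we obtain $m_{b,1}=m_{b,2}$, while $m_{a,1}=m_{a,2}\equiv\infty$. Thus Theorem \ref{t4.1} applies. In its proof, (i)--(iii) were derived from (iv) using only $\psi_{1,-,z}=V\psi_{2,-,z}$, so they also follow from equivalence.
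\end{proof}

The de Branges function $\phi_{j,z}(x_j)+i\phi^\qd_{j,z}(x_j)$ equals $\phi_{j,z}(x_j)(1-im_{j,-}(z,x_j))$, and the second factor is of bounded type. Hence the hypothesis of \cite[Theorem 3.4]{EGNT} is condition (iii). In particular, the corollaries for Schr\"odinger operators and for operators in impedance form in \cite[Corollaries 3.5 and 3.6]{EGNT} remain true under (i) or (ii).

We record three further consequences. The first two use Jensen's formula, which gives
\begin{equation}\label{5.1}
 L(R)\le K+\sum_{j=1}^2\max_{|z|=R}\ln_+|\phi_{j,z}(x_j)|,\quad R\ge1.
\end{equation}

\begin{corollary}\label{c5.2}
Consider all pairs $(S,\phi)$ with a given spectral measure for which $z\mapsto\phi_z(x)$ is of exponential type, and fix one such pair $(S_0,\phi_0)$. For each of them the finite limit
\[
 t(S,\phi)=\lim_{y\to\infty}\frac1y\arg\frac{\phi_{iy}(x)}{\phi_{0,iy}(x_0)}
\]
exists, where the argument is taken continuous in $y$. Two such pairs are equivalent if and only if they have the same value of $t$.
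\end{corollary}

\begin{proof}
By \eqref{5.1}, $\ell<\infty$ for any two of these pairs, so the limits exist by Theorem \ref{t5.1}. For $(S_1,\phi_1)$ and $(S_2,\phi_2)$, the same theorem gives $\pi\ell=|t(S_1,\phi_1)-t(S_2,\phi_2)|$.
\end{proof}

The next result removes the discreteness of the spectrum, and all rays but one, from \cite[Theorem 6.8]{EGNT}.

\begin{corollary}\label{c5.3}
Suppose that $p_j=r_j=1$, that $c\in(a_1,b_1)\cap(a_2,b_2)$, and that $z\mapsto\phi_{j,z}(c)$ is of finite order, $j=1,2$. If $\mu_1=\mu_2$ and $\phi_{1,z}(c)/\phi_{2,z}(c)\to1$ along one ray, then $S_1=S_2$.
\end{corollary}

\begin{proof}
By \eqref{5.1}, condition (ii) holds, so the pairs are equivalent. The first two relations in \eqref{4.1} give $\eta'=\kappa^2=1$. Thus $\phi_{1,z}(x)=\pm\phi_{2,z}(x+\eta_0)$ for some $\eta_0\in\R$. By \cite[Lemma 6.3]{EGNT}, $\phi_{2,z}(c+\eta_0)/\phi_{2,z}(c)=\E^{\eta_0\sqrt{-z}}(1+o(1))$ along rays. This forces $\eta_0=0$.
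\end{proof}

Finally, condition (i) is automatic if the quotient is normalized like a perturbation determinant, no matter how dense the eigenvalues are. The zeros of $z\mapsto\phi_{j,z}(x_j)$ are simple. They are the eigenvalues of the restriction of $S_j$ to $(a_j,x_j)$ with a Dirichlet condition at $x_j$. Suppose that they are nonzero and can be enumerated as $\lambda_{j,n}$ in such a way that
\begin{equation}\label{5.2}
 \sum_n\big|\lambda_{1,n}^{-1}-\lambda_{2,n}^{-1}\big|<\infty.
\end{equation}
After multiplying $\phi_{1,z}$ by a zero-free real entire function, one can then arrange that
\begin{equation}\label{5.3}
 Q(z)=Q(0)\prod_n\frac{1-z/\lambda_{1,n}}{1-z/\lambda_{2,n}}.
\end{equation}

\begin{corollary}
If \eqref{5.2} and \eqref{5.3} hold and $\mu_1=\mu_2$, then the two pairs are equivalent.
\end{corollary}

\begin{proof}
Let $g(\zeta)$ be the number of $n$ for which $\zeta\in\R$ lies between $\lambda_{1,n}^{-1}$ and $\lambda_{2,n}^{-1}$. Then $g\in L^1(\R)$ and
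\[
 \bigg|\ln\Big|\frac{Q(z)}{Q(0)}\Big|\bigg|\le\int_\R\frac{|z|}{|1-\zeta z|}\,g(\zeta)\,d\zeta,\qquad
 \frac1{R^3}\iint_{D_R}\frac{|z|}{|1-\zeta z|}\le\frac K{1+R|\zeta|}.
\]
By dominated convergence, $\iint_{D_R}\ln_+|Q|=o(R^3)$, which implies (i).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-Uniqueness Results for Schr\"odinger Operators}\label{s6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that the growth conditions above cannot be relaxed, even if $p=r=1$ and $s=0$. Call a measure on $[0,\infty)$ \emph{classical} if it is the spectral measure of an operator $-d^2/dx^2+q$ in $L^2((0,\infty))$ of the following kind. The potential is locally absolutely continuous on $[0,\infty)$, the limit point case holds at infinity, the boundary condition is $f'(0)=hf(0)$ for some $h\in\R$, and $\phi_z(0)=1$.

\begin{lemma}\label{l6.1}
The sum of a classical measure and a positive measure on $[0,\infty)$ with finite moments of all orders is classical.
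\end{lemma}

\begin{proof}
We use the Gelfand--Levitan theorem in the form given in \cite[Chapter I]{LG64}. A measure $\omega$ on $[0,\infty)$ satisfies Parseval's identity for some problem as above (without the limit point requirement) if and only if two conditions hold. First, no nonzero compactly supported $L^2$ function has a cosine transform which vanishes $\omega$-a.e. Second, the functions
\[
 x\mapsto\int_{[0,n]}\cos(\sqrt\lambda x)\Big(d\omega(\lambda)-\frac{d\lambda}{\pi\sqrt\lambda}\Big)
\]
converge boundedly on bounded subintervals of $[0,\infty)$, as $n\to\infty$, to a function with two locally integrable derivatives.

Both conditions persist when a positive measure with finite moments is added. The sum is supported in $[0,\infty)$, so the new differential expression is nonnegative on $C_0^\infty((0,\infty))$. It is therefore in the limit point case at infinity \cite{Ha48}, and in that case the spectral measure is the only measure satisfying Parseval's identity.
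\end{proof}

The following construction is suggested by the Toda lattice, whose flow multiplies a spectral measure by an exponential \cite{Mo75}.

\begin{theorem}\label{t6.2}
For every $t>0$ there are positive Schr\"odinger operators $S_1$ in $L^2((0,\infty))$ and $S_2$ in $L^2((-\infty,0))$, with continuous potentials and discrete spectra, and real entire solutions $\phi_{j,z}$ in their domains near the left endpoints, such that:
\begin{enumerate}
\item[(i)] $\mu_1=\mu_2$.
\item[(ii)] $\phi_{1,z}(x_1)$ and $\E^{-tz}\phi_{2,z}(x_2)$ are of order at most $1/2$ in $z$, and $\ell=t/\pi$.
\item[(iii)] No Liouville transform relates $S_1$ and $S_2$, and they are not mirror images of each other.
\end{enumerate}
\end{theorem}

\begin{proof}
We start from the potential $\E^{2x}$ on $(0,\infty)$. The modified Bessel function
\[
 \chi_z(x)=K_{\sqrt{-z}}(\E^x)=\int_0^\infty\exp(-\E^x\cosh y)\cos(\sqrt z\,y)\,dy
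\]
is a nontrivial square integrable solution. The integral shows that $\chi_z(x)$ and $\chi_z'(x)$ are real entire of order at most $1/2$. For $h\in\{0,1\}$, set $\Pi_h(z)=\chi_z'(0)-h\chi_z(0)$. The zero set $\Sigma_h$ of $\Pi_h$ is the spectrum for the boundary condition $f'(0)=hf(0)$. These two sets are disjoint and lie in $[1,\infty)$. The corresponding classical measures are given by
\[
 \omega_h(\{\lambda\})=\chi_\lambda(0)^2/\|\chi_\lambda\|^2,\quad\lambda\in\Sigma_h.
\]

Let $\Pi=\Pi_0\Pi_1$, and let a dot denote $d/dz$. For $\lambda\in\Sigma_h$, the Lagrange identity gives $\|\chi_\lambda\|^2=\chi_\lambda(0)\dot\Pi_h(\lambda)$, while $\Pi_{1-h}(\lambda)=\pm\chi_\lambda(0)$. Hence
\begin{equation}\label{6.1}
 |\dot\Pi(\lambda)|\,\omega_h(\{\lambda\})=\chi_\lambda(0)^2,\quad\lambda\in\Sigma_h.
\end{equation}

We need a lower bound for the right-hand side. For $\lambda\ge1$, the function $P=(\chi_\lambda')^2+\lambda\chi_\lambda^2$ on $\R$ satisfies $|P'|=2\E^{2x}|\chi_\lambda\chi_\lambda'|\le\E^{2x}P$. The behavior of Bessel functions of imaginary order at zero \cite[\S10.45]{NIST} gives $P(-\infty)=\pi\sqrt\lambda/\sinh(\pi\sqrt\lambda)$. Thus
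\[
 (h^2+\lambda)\chi_\lambda(0)^2=P(0)\ge\E^{-1/2}\frac{\pi\sqrt\lambda}{\sinh(\pi\sqrt\lambda)},\quad\lambda\in\Sigma_h.
\]
It follows that $g(\lambda)=\E^{-2t\lambda}\chi_\lambda(0)^{-4}$ is $\OO(\E^{-t\lambda})$ on $\Sigma=\Sigma_0\cup\Sigma_1$. By Lemma \ref{l6.1}, the measures
\[
 \mu=\omega_0+g\,\omega_1,\qquad\tilde\mu=g\,\omega_0+\omega_1
\]
are classical. By \eqref{6.1} they satisfy
\begin{equation}\label{6.2}
 \mu(\{\lambda\})\,\tilde\mu(\{\lambda\})\,\dot\Pi(\lambda)^2=\E^{-2t\lambda},\quad\lambda\in\Sigma.
\end{equation}

Let $(S_1,\phi_1)$ and $(\tilde S,\tilde\phi)$ be the half-line problems belonging to $\mu$ and $\tilde\mu$. For the latter, let $\tilde\theta_z$ be the solution with $\tilde\theta_z(0)=0$ and $\tilde\theta_z'(0)=-1$. The Weyl function $\tilde m$ at infinity is a meromorphic Herglotz function with residue $-\tilde\mu(\{\lambda\})$ at each $\lambda\in\Sigma$. Let $S_2$ be the mirror image of $\tilde S$, and set
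\[
 \phi_{2,z}(x)=\E^{tz}\,\Pi(z)\big(\tilde\theta_z(-x)+\tilde m(z)\tilde\phi_z(-x)\big),\quad x<0.
\]
This solution is real entire, nontrivial for every $z$, and square integrable near $-\infty$. For $\lambda\in\Sigma$ it equals $-\E^{t\lambda}\dot\Pi(\lambda)\tilde\mu(\{\lambda\})\tilde\phi_\lambda(-x)$. Since $\|\tilde\phi_\lambda\|^{-2}=\tilde\mu(\{\lambda\})$, \eqref{6.2} yields
\[
 \mu_2(\{\lambda\})=\|\phi_{2,\lambda}\|^{-2}=\frac{\E^{-2t\lambda}}{\dot\Pi(\lambda)^2\,\tilde\mu(\{\lambda\})}=\mu(\{\lambda\}).
\]
This proves (i).

The entire function $\Pi\tilde m$ is bounded by $K|\Pi|w$, so it has order at most $1/2$ by \eqref{2.4}. Together with \eqref{2.6}, this gives the orders claimed in (ii). By Jensen's formula, the mean of $\big|\ln|\E^{tz}Q(z)|\big|$ over $|z|=R$ is $o(R)$, and hence $\ell=t/\pi$.

Finally, for a Liouville transform between Schr\"odinger operators, $\eta$ is a translation, and no translation maps $(0,\infty)$ onto $(-\infty,0)$. Also, $S_1\ne\tilde S$ because $\mu\ne\tilde\mu$.
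\end{proof}

Thus the value zero in condition (i) of Theorem \ref{t4.1} cannot be replaced by any positive bound, and the parameter in Corollary \ref{c5.2} cannot be omitted. We do not determine which values of this parameter occur for a given measure.

\begin{remark}
The growth assumption in condition (ii) of Theorem \ref{t4.1} and in Corollary \ref{c5.3} cannot be dropped either, as a variant of the example in \cite{E14} shows. Let $S_1$ be the free Neumann operator on $(0,\infty)$, with $\phi_{1,z}(x)=\cos(\sqrt z\,x)$, and put $g(z)=\exp(-z^4)$. By Lemma \ref{l6.1}, $\E^{2g}\mu_1$ is the classical measure of a pair $(S_2,\tilde\phi)$ on $(0,\infty)$, and $S_2\ne S_1$. For $\phi_{2,z}=\E^{g(z)}\tilde\phi_z$ one has $\mu_2=\mu_1$, although $\phi_{1,iy}(x)/\phi_{2,iy}(x)\to1$ as $y\to\infty$.
\end{remark}

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates for Harmonic and Subharmonic Functions}\label{sA}
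%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{lemma}\label{lA.1}
There are absolute constants $K,k>0$ such that every nonnegative harmonic function $h$ on $D_{3R}$ satisfies
\[
 \iint_{D_{2R}}h\le KR^2h(iR),\qquad h(z)\ge k\,\frac{\im z}R\,h(iR),\quad z\in D_{2R}.
\]
\end{lemma}

\begin{proof}
We may take $R=1$. Let $g$ map $D_3$ conformally onto the unit disk with $g(i)=0$. By reflection, $g$ extends across $(-3,3)$ with nonvanishing derivative, so $|g'|\ge k$ on $D_2$. The Schwarz--Pick lemma on the disk of radius $(\im z)/2$ about $z$ then gives $1-|g(z)|\ge k\im z$ on $D_2$. The claims follow from the mean value property and Harnack's inequality for $h\circ g^{-1}$.
\end{proof}

The second lemma is an instance of Carleman's method \cite{Ca33}, which is also used in \cite[Section 35]{dB68}. The monotone quantity in its proof is a planar form of the functional of Alt, Caffarelli, and Friedman \cite{ACF84}, and part (ii) is the usual rescaling argument for such functionals.

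\begin{lemma}\label{lA.2}
Let $u_\pm\ge0$ be smooth, unbounded subharmonic functions on $\C$ with $u_+u_-=0$ for $|\im z|\ge1$, and set $U_\pm(R)=\max_{|z|\le R}u_\pm(z)$.
\begin{enumerate}
\item[(i)] One has $\liminf_{R\to\infty}R^{-2}U_+(R)U_-(R)>0$.
\item[(ii)] Suppose that this lower limit is finite and that $U_\pm(R)\ge kR$ for large $R$. Then $U_\pm(R)=\OO(R)$, and there is a constant $\Psi_\infty>0$ with the following property. If $R_n\to\infty$ and $R_n^{-1}u_\pm(R_nz)\to V_\pm(z)$ locally uniformly on $\C\backslash\R$, then $V_\pm$ are positively homogeneous of degree one, each is positive on at most half of the unit circle, and
\begin{equation}\label{A.1}
 4\int_0^{2\pi}V_+(\E^{i\vartheta})^2d\vartheta\int_0^{2\pi}V_-(\E^{i\vartheta})^2d\vartheta=\Psi_\infty.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We write $z=\E^{\sigma+i\vartheta}$ and set $I_\pm(\sigma)=\int_0^{2\pi}u_\pm^2\,d\vartheta$. These functions are convex and nondecreasing, and they are unbounded by \eqref{2.4}. Fix $\sigma_0\ge2$ such that $I_\pm'>0$ on $[\sigma_0,\infty)$. From now on $\sigma\ge\sigma_0$.

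Let $\Theta_\pm(\sigma)>0$ be the measure of the set of $\vartheta$ for which $u_\pm>0$. Put $\alpha_\pm=\pi/\Theta_\pm$ if $\Theta_\pm<2\pi$, and $\alpha_\pm=0$ otherwise. Define
\[
 \delta=\alpha_++\alpha_--2+2\E^{-\sigma}.
\]
By assumption, $\Theta_++\Theta_-\le2\pi(1+\E^{-\sigma})$. If both $\alpha_\pm$ are nonzero, this gives
\[
 \delta\ge\sum_\pm\big(\alpha_\pm+\alpha_\pm^{-1}-2\big)=\sum_\pm\frac{(\alpha_\pm-1)^2}{\alpha_\pm}.
\]
If one of them vanishes, the other is at least $\E^\sigma/2$, and so $\delta>1$. In all cases $\alpha_\pm\le2+\delta$. Distinguishing $\delta<1$ from $\delta\ge1$, we obtain
\begin{equation}\label{A.2}
 \delta\ge0,\qquad|\alpha_\pm-1|\le2\sqrt\delta+2\delta.
\end{equation}

We omit the sign for a moment. Wirtinger's inequality on the arcs where $u>0$ gives $\int u_\vartheta^2\,d\vartheta\ge\alpha^2\int u^2\,d\vartheta$. Since $u_{\sigma\sigma}\ge-u_{\vartheta\vartheta}$,
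\begin{equation}\label{A.3}
 I''\ge2\int_0^{2\pi}(u_\sigma^2+u_\vartheta^2)\,d\vartheta\ge2\alpha I'+2\Delta,\qquad
 \Delta=\int_0^{2\pi}(u_\sigma-\alpha u)^2d\vartheta.
\end{equation}
Hence the function $\Psi(\sigma)=\exp(-4\sigma-4\E^{-\sigma})I_+'(\sigma)I_-'(\sigma)$ satisfies
\begin{equation}\label{A.4}
 (\ln\Psi)'\ge2\delta+2\frac{\Delta_+}{I_+'}+2\frac{\Delta_-}{I_-'}\ge0.
\end{equation}
By convexity, $I_\pm'(\sigma)\le I_\pm(\sigma+1)\le2\pi U_\pm(R)^2$ with $R=\E^{\sigma+1}$. Therefore
\[
 0<\Psi(\sigma_0)\le\Psi(\sigma)\le KR^{-4}U_+(R)^2U_-(R)^2,
\]
which proves (i).

Under the assumptions of (ii), $\Psi$ increases to a finite limit $\Psi_\infty$. By \eqref{A.4}, $\delta$ and $\Delta_\pm/I_\pm'$ are integrable on $[\sigma_0,\infty)$. By \eqref{A.2} and \eqref{A.3}, the nonnegative function $(\ln I_\pm')'$ is at least one outside a set of finite measure. Thus $I_\pm'(\sigma')\le K\E^{\sigma'-\sigma}I_\pm'(\sigma)$ for $\sigma_0\le\sigma'\le\sigma$, and integration gives $I_\pm\le KI_\pm'$. Consequently, $I_+I_-\le K\E^{4\sigma}$. On the other hand, $I_\pm\ge k\E^{2\sigma}$ by \eqref{2.4} and the assumed lower bound. Hence $I_\pm$ and $I_\pm'$ are $\OO(\E^{2\sigma})$, and \eqref{2.4} yields $U_\pm(R)=\OO(R)$.

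Finally, let $\sigma_n=\ln R_n$ and $u_{\pm,n}(z)=R_n^{-1}u_\pm(R_nz)$. These functions are uniformly bounded on compact sets. By \eqref{A.2} and the integrability of $\delta$, $\alpha_\pm(\,\cdot+\sigma_n)\to1$ in $L^1_{\mathrm{loc}}(\R)$. The integrability of $\Delta_\pm/I_\pm'$ and the bound on $I_\pm'$ show that
\[
 \partial_\sigma u_{\pm,n}-\alpha_\pm(\sigma+\sigma_n)u_{\pm,n}\to0\quad\text{in }L^2_{\mathrm{loc}}(d\sigma\,d\vartheta).
\]
Therefore $\partial_\sigma V_\pm=V_\pm$ in the sense of distributions, which is the claimed homogeneity. Along a subsequence, $\Theta_\pm(\sigma+\sigma_n)\to\pi$ for almost every $\sigma$. By Fatou's lemma, $V_\pm$ is then positive on at most half of the circle. The convex functions $R_n^{-2}I_\pm(\sigma+\sigma_n)$ converge pointwise to $\E^{2\sigma}\int_0^{2\pi}V_\pm(\E^{i\vartheta})^2d\vartheta$, so their derivatives converge as well. Passing to the limit in $\Psi(\sigma_n)$ gives \eqref{A.1}.
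\end{proof}

\end{document}
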